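\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Radon--Nikodym property for operator spaces]
{The Radon--Nikodym property for operator spaces and uniformly convex renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an operator space and $\R$ the hyperfinite II$_1$ factor. We prove
that Pisier's operator space Radon--Nikodym property ORNP$_p$ does not depend on
$p\in(1,\infty)$, and that it holds exactly when the Banach space $L_p(\R;E)$
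has the Radon--Nikodym property.

We then show that completely integral maps into a space with this property need
not be completely nuclear, and that the property can hold in all ultrapowers of a
space with no uniformly OS-convex renorming. Finally, we characterize the operator
spaces which have such a renorming.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space $X$ has the Radon--Nikodym property (RNP) if and only if every
martingale bounded in $L_p(X)$ converges, and the choice of $p\in(1,\infty)$ is
immaterial. Integral operators from a $C(K)$-space into a reflexive space are
nuclear, because such a space has the RNP (see \cite{DU}). By the work of James,
Enflo and Pisier \cite{J,En,P75}, all ultrapowers of $X$ have the RNP if and only
if $X$ has an equivalent uniformly convex norm.

This paper determines what becomes of these three facts for operator spaces.
In Chapter~4 of \cite{P}, Pisier used his spaces $L_p(\M;E)$ to define a property
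ORNP$_p$ for each $1<p<\infty$, together with a notion of uniform OS-convexity.
He showed that ORNP$_p$ governs the duality of these spaces and that a Hilbertian
operator space can fail it. Whether it depends on $p$ was left open. The later
papers \cite{Mu,Q} deal with the companion question for the operator space UMD
property, and we know of no further progress on the ORNP.

Our main result is that ORNP$_p$ is independent of $p$. It is equivalent to the
ordinary RNP of $L_p(\R;E)$, and it passes from $E$ to every $L_p(\M;E)$. This
equivalence parallels an unpublished theorem of Musat on the UMD property, quoted
in \cite{Q}. The proof replaces stopping times by a domination argument in the
manner of Pietsch: one positive operator controls the whole martingale, and its
spectral projections are used to truncate.

With this criterion we show that the other two facts both fail. There is a
completely integral map, from a UHF algebra into a reflexive space with the ORNP,
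which is not completely nuclear. There is also a Hilbertian operator space whose
ultrapowers all have the ORNP and which is not completely isomorphic to a uniformly
OS-convex space. Nevertheless Enflo's theorem has an exact counterpart. In the last
section we prove that an operator space has a uniformly OS-convex renorming if and
only if it does not contain arbitrarily long separated trees of a matricial kind.

For operator spaces we follow \cite{ER}, and for vector valued non-commutative
$L_p$-spaces we follow \cite{P}.

\section{Preliminary Facts and Notations}

Throughout, $E\subset B(H)$ is an operator space and $(\M,\tau)$ is a hyperfinite
von Neumann algebra with a faithful normal tracial state. As only sequences are
involved, we may and do assume that $\M_*$ is separable. Then $\M$ has a trace
preserving embedding in $\R=\overline{\bigotimes}M_2$. We put
$\R_n=M_2^{\otimes n}$ and denote by $\E_n$ the conditional expectation onto
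$\R_n$. Martingales for this filtration are called \emph{standard}. We use the
same symbol for a map and for its tensor product with $\id_E$.

We write $\|\cdot\|_\infty$ for the minimal tensor norm and $\|\cdot\|_p$ for the
norm of $L_p(\M;E)$. The corresponding spaces over $M_n$ and $B(\ell_2)$, with the
usual trace, are $S_p^n[E]$ and $S_p[E]$. The following facts are from
\cite[Chapters 1--3]{P}. Here $1\le p<\infty$ and $1/p+1/p'=1$.

\begin{enumerate}
\item[(P1)] The spaces form a complex interpolation scale. They respect subspaces
of $E$ and von Neumann subalgebras of $\M$ isometrically. Conditional expectations
are contractive, and along an increasing filtration they converge pointwise to the
expectation onto the algebra generated. For $x\in\M\otimes E$ and $a\in\M$,
\[
\|x\|_1\le\|x\|_p\le\|x\|_1^{1/p}\|x\|_\infty^{1/p'},\qquad
\|\tau(ax)\|_E\le\|a\|_{p'}\|x\|_p .
\]
\item[(P2)] Over a matrix algebra,
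\[
\|x\|_p=\inf_{x=ayb}\|a\|_{2p}\|y\|_\infty\|b\|_{2p},\qquad
\|y\|_\infty=\sup_{\|a\|_{2p},\|b\|_{2p}\le1}\|ayb\|_p .
\]
In $S_p[E]$ we have $\|x\oplus y\|_p^p=\|x\|_p^p+\|y\|_p^p$. Moreover
$S_p^n[E]^*=S_{p'}^n[E^*]$ for the pairing $\sum\xi_{ij}(x_{ij})$.
\item[(P3)] $L_p(\mathcal N;L_p(\M;E))=L_p(\mathcal N\bar\otimes\M;E)$, and
commutative algebras give Bochner spaces. Also
$L_2(\M;\ell_2\{E_k\})=\ell_2\{L_2(\M;E_k)\}$.
\end{enumerate}

\begin{defn}[\cite{P}]
Let $1<p<\infty$. The space $E$ has the ORNP$_p$ if, for every $(\M,\tau)$ and
every increasing sequence of von Neumann subalgebras, each martingale bounded in
$L_p(\M;E)$ converges in that space. It is \emph{uniformly OS-convex} if the Banach
space $S_2[E]$ is uniformly convex.
\end{defn}

For positive $h,k\in M_n$ and $z\in M_n(E)$, we write $z\prec(h,k)$ if
$z=h^{1/2}yk^{1/2}$ with $\|y\|_\infty\le1$. Equivalently,
\begin{equation}\label{block}
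\begin{pmatrix}h\otimes1&z\\ z^*&k\otimes1\end{pmatrix}\ge0
\quad\text{in } M_2(M_n\otimes B(H)).
\end{equation}
Indeed, under \eqref{block} one can take $y=h^{-1/2}zk^{-1/2}$. Here and below,
powers of a positive matrix are taken on its support. The relation $\prec$ is
therefore stable under sums, limits and enlargement of $h$ and $k$. By (P2),
\begin{equation}\label{dom}
\|z\|_p=\inf_{z\prec(h,k)}\|h\|_p^{1/2}\|k\|_p^{1/2}
=\inf_{z\prec(h,k)}\tfrac12\bigl(\|h\|_p+\|k\|_p\bigr).
\end{equation}

Our first lemma attaches a vector measure to a bounded martingale.

\begin{lem}\label{measure}
Let $1<p<\infty$ and let $(x_n)$ be a martingale bounded in $L_p(\R;E)$, for an
arbitrary filtration. Then $u(a)=\lim_n\tau(ax_n)$ exists in $E$ for every
$a\in\R$, and $\|u(a)\|\le\|a\|_{p'}\sup_n\|x_n\|_p$.
\end{lem}

\begin{proof}
Let $\mathbb F_n$ be the conditional expectations of the filtration. For $m\ge n$
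we have $\tau(a(x_m-x_n))=\tau((\mathbb F_ma-\mathbb F_na)x_m)$. The sequence
$(\mathbb F_na)$ converges in $L_{p'}(\R)$, so (P1) gives both assertions.
\end{proof}

The second lemma says that a nearly optimal dominating pair is nearly unique.

\begin{lem}\label{unique}
Let $0<\delta\le1$ and $z\in S_1^n[E]$ with $\|z\|_1\ge1-\delta$. Suppose that
$z\prec(h,k)$ and $z\prec(h',k')$, where all four matrices have trace at most
$1+\delta$. Then
\[
\|h-h'\|_1+\|k-k'\|_1\le12\sqrt\delta .
\]
\end{lem}

\begin{proof}
Put $\psi=\sum_ie_i\otimes e_i$ and identify $S_2^n$ with
$\mathbb C^n\otimes\mathbb C^n$ through $c\mapsto(c\otimes1)\psi$. By duality there
is a complete contraction $v:E\to M_n$ such that $Z=(\id\otimes v)(z)$ satisfies
$\langle Z\psi,\psi\rangle=\|z\|_1$. Write $z=ayb$ with $a=h^{1/2}$, $b=k^{1/2}$
and $\|y\|_\infty\le1$. Then $t=(\id\otimes v)(y)$ is a contraction of $S_2^n$, and
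\[
Z\psi=a\,t(b),\qquad Z^*\psi=b\,t^*(a),\qquad\langle t(b),a\rangle\ge1-\delta .
\]
Hence $\|t(b)-a\|_2$ and $\|t^*(a)-b\|_2$ are at most $2\sqrt\delta$. It follows
that $\|Z\psi-h\|_1$ and $\|Z^*\psi-k\|_1$ are at most $3\sqrt\delta$. The same
estimates hold for $(h',k')$, with the same $Z$.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{main}
For an operator space $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ has the ORNP$_p$ for some $1<p<\infty$.
\item[(ii)] $E$ has the ORNP$_p$ for every $1<p<\infty$.
\item[(iii)] Every standard martingale $(x_n)$ with $\sup_n\|x_n\|_\infty<\infty$
converges in $L_1(\R;E)$.
\item[(iv)] The Banach space $L_p(\R;E)$ has the RNP for some (equivalently, every)
$1<p<\infty$.
\item[(v)] $L_p(\M;E)$ has the ORNP$_q$ for every $(\M,\tau)$ and all
$1<p,q<\infty$.
\end{enumerate}
\end{thm}

The main implication is (iii)$\Rightarrow$(ii). We treat standard martingales
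first and then reduce arbitrary filtrations to them.

\begin{prop}\label{standard}
Assume {\rm(iii)} and let $1<p<\infty$. Then every standard martingale bounded in
$L_p(\R;E)$ converges in that space.
\end{prop}

\begin{proof}
Suppose that $\sup_n\|x_n\|_p<1$. Adding the two members of a dominating pair in
\eqref{dom}, we find positive $h_n\in\R_n$ with $x_n\prec(h_n,h_n)$ and
$\|h_n\|_p\le2$. A subsequence of $(h_n)$ converges weakly to some positive
$h\in L_p(\R)$.

For projections $e,f\in\R$ put
\[
x_j^{e,f}=\lim_{n\to\infty}\E_j(ex_nf)\in\R_j\otimes E .
\]
The limit exists by Lemma~\ref{measure}, since
$\tau(a\E_j(ex_nf))=\tau(faex_n)$ for $a\in\R_j$. The sequence $(x_j^{e,f})_j$ is
a standard martingale, and $x_j^{1,1}=x_j$. Compress the positive matrix
\eqref{block} for $x_n$ by $e\oplus f$, apply the completely positive map $\E_j$,
and pass to the limit along the subsequence. This gives
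\[
x_j^{e,f}\prec\bigl(\E_j(ehe),\,\E_j(fhf)\bigr).
\]

Now take $e=1_{[0,\lambda]}(h)$. Then $\|x_j^{e,e}\|_\infty\le\lambda$ for all $j$.
By (iii) and (P1), $(x_j^{e,e})_j$ converges in $L_p(\R;E)$. On the other hand
$x_j-x_j^{e,e}=x_j^{1-e,1}+x_j^{e,1-e}$, so \eqref{dom} yields
\[
\sup_j\|x_j-x_j^{e,e}\|_p\le2\|h\|_p^{1/2}\|(1-e)h\|_p^{1/2}.
\]
The right side tends to $0$ as $\lambda\to\infty$. Thus $(x_j)$ is a Cauchy
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii)$\Rightarrow$(ii). After embedding $\M$ in $\R$, we may consider a martingale
$(x_n)$ bounded in $L_p(\R;E)$, with conditional expectations $\mathbb F_n$. Let
$u$ be as in Lemma~\ref{measure}. The limits $\lim_n\E_jx_n$ exist and form a
bounded standard martingale. By Proposition~\ref{standard} it converges to some
$x\in L_p(\R;E)$. We have $\tau(ax)=u(a)$ for $a\in\bigcup_j\R_j$, hence for all
$a\in\R$ by continuity in $\|a\|_{p'}$. Therefore
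\[
\tau(a\mathbb F_nx)=u(\mathbb F_na)=\tau(ax_n)\qquad(a\in\R).
\]
So $x_n=\mathbb F_nx$, and $(x_n)$ converges by (P1).

(ii)$\Rightarrow$(v). By (P3), a martingale in $L_p(\mathcal N;L_p(\M;E))$ for
$(\mathcal N_n)$ is an $E$-valued martingale for $(\mathcal N_n\bar\otimes\M)$.
Thus $L_p(\M;E)$ has the ORNP$_p$. In particular it satisfies (iii), and the
implication just proved gives the ORNP$_q$ for all $q$.

(v)$\Rightarrow$(i) is clear. If $E$ has the ORNP$_p$, the preceding observation
with $\mathcal N$ commutative and $\M=\R$ shows that $L_p(\R;E)$ has the RNP. It
remains to deduce (iii) from the RNP of $L_p(\R;E)$ for a single $p$.

We use the familiar device of conjugating by random unitaries. Let $(w_j)$ be
independent and uniformly distributed on the set formed by the identity and the
three Pauli matrices. The mean of $w_jaw_j^*$ is $\tau(a)1$ for $a\in M_2$. Given
$(x_n)$ as in (iii), put
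\[
f_n=(w_1\otimes\dots\otimes w_n)\,x_n\,(w_1\otimes\dots\otimes w_n)^* .
\]
Averaging $f_{n+1}$ over $w_{n+1}$ gives $f_n$. Thus $(f_n)$ is an ordinary
uniformly bounded martingale with values in $L_p(\R;E)$, and it converges almost
surely. For $m\ge n$, the element $f_m-f_n$ is the conjugate of $x_m-x_n$ by
$w_1\otimes\dots\otimes w_m$, so the two have the same norm. Hence $(x_n)$
converges.
\end{proof}

From now on we omit the exponent and speak of the ORNP.

\begin{cor}\label{reflexive}
Let $1<p<\infty$. Then $L_p(\R;E)$ is reflexive if and only if $E$ is reflexive
and both $E$ and $E^*$ have the ORNP. This condition does not depend on $p$, and it
holds whenever $S_q[E]$ is superreflexive for some $1<q<\infty$.
\end{cor}

\begin{proof}
By (P2), the dual of $L_p(\R;E)$ is the space of standard martingales bounded in
$L_{p'}(\R;E^*)$. It contains $L_{p'}(\R;E^*)$, with equality if $E^*$ has the
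ORNP. Using this twice gives sufficiency, and condition (iv) gives necessity.
Finally, $L_q(\R;E)$ is finitely representable in $S_q[E]$.
\end{proof}

\section{Applications to integral maps and ultrapowers}

Recall from \cite{ER} that $u:\A\to E$ is \emph{completely nuclear} if it is
induced by an element of the operator space projective tensor product
$\A^*\widehat\otimes E$. It is \emph{completely integral} if it is a pointwise limit
of finite rank maps with bounded completely nuclear norms.

\begin{thm}\label{integral}
There are a reflexive operator space $E$ with the ORNP, a UHF algebra $\A$, and a
completely integral map $u:\A\to E$ which is not completely nuclear.
\end{thm}

\begin{proof}
Put $N_k=4^k$. Let $Y$ be the $c_0$-sum of the row spaces $R_{N_k}$, with bases
$(f_{k,i})_{i\le N_k}$. Let $Z$ be the $c_0$-sum of the column spaces $C_{N_k}$,
where the matrix norms of the $k$-th summand are multiplied by $2^{-k}$. Since
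$\|\id:R_N\to C_N\|_{cb}=\sqrt N$, the inclusion $Y\subset Z$ is a complete
contraction. It is also compact.

We apply the construction of Davis, Figiel, Johnson and Pe\l czy\'nski. For
$m\ge1$, let $G_m$ be $Z$ with the equivalent operator space structure
\[
\|x\|=\inf\bigl\{\max(\|y\|_{M_n(Y)},\|z\|_{M_n(Z)}):\ x=2^my+2^{-m}z\bigr\}.
\]
Let $E$ be the subspace of constant sequences in $\ell_2\{G_m\}$. It is reflexive,
because the unit ball of $Y$ is relatively weakly compact in $Z$ \cite{DFJP}. The
inclusion $Y\subset E$ has cb-norm at most $\sum_m2^{-m}=1$, and the inclusion
$E\subset Z$ is completely bounded.

To prove that $E$ has the ORNP, we first note that for
$y=\sum_iy_i\otimes e_i\in\R_n\otimes\mathbb C^N$,
\begin{equation}\label{rc}
\|y\|_{L_1(\R;C_N)}\le\|y\|_{\R_n\otimes_{\min}R_N}.
\end{equation}
Indeed, for the column structure $y\prec(1,\sum y_i^*y_i)$, and
$\tau(\sum y_i^*y_i)\le\|\sum y_iy_i^*\|$ because $\tau$ is a tracial state.

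Let $(x_n)$ be a standard $E$-valued martingale with $\|x_n\|_\infty<1$, and let
$P_K$ project $Z$ onto its first $K$ summands. For each $m$ we can write
$x_n=2^my+2^{-m}z$ with $y$ and $z$ in the matrix unit balls of $Y$ and $Z$. So
\eqref{rc} gives
\[
\sup_n\|(1-P_K)x_n\|_{L_1(\R;Z)}\le2^{m-K}+2^{-m}.
\]
Each martingale $(P_Kx_n)_n$ converges, since $P_K$ has finite rank. Hence $(x_n)$
converges in $L_1(\R;Z)$, and by (P1) it converges in every $L_2(\R;G_m)$. Now
\[
\sum_m\|x_n\|_{L_2(\R;G_m)}^2=\|x_n\|_{L_2(\R;E)}^2\le1,
\]
and each summand increases with $n$. Thus
$\sum_m\sup_n\|x_n\|^2_{L_2(\R;G_m)}\le1$. By dominated convergence $(x_n)$ is
Cauchy in $L_2(\R;E)$, and Theorem~\ref{main} shows that $E$ has the ORNP.

The map $u$ comes from a non-tracial product state. Let
$\A=\bigotimes_kM_{N_k+1}$, and let $\A_n$ be the product of the first $n$ factors.
Denote the matrix units of the $k$-th factor by $e_{ij}^k$, $0\le i,j\le N_k$. Put
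\[
\rho_k=\frac12e_{00}^k+\frac1{2N_k}\sum_{i\ge1}e_{ii}^k,\qquad
D_n=\rho_1\otimes\dots\otimes\rho_n,\qquad
y_n=\sum_{k\le n}\sum_{i\ge1}e_{i0}^k\otimes f_{k,i}.
\]
The element $y_n$ has norm one in $\A_n\otimes_{\min}Y$. Hence
$D_n^{1/2}y_nD_n^{1/2}$ lies in the unit ball of $\A_n^*\widehat\otimes E$. It
defines the map
\[
u_n(a)=\tr\bigl({}^t\!a\,D_n^{1/2}y_nD_n^{1/2}\bigr)\qquad(a\in\A_n).
\]
These maps extend one another, because
$\tr(\rho_k^{1/2}e_{i0}^k\rho_k^{1/2})=0$ for $i\ge1$. They define $u:\A\to E$.
Composing $u_n$ with a conditional expectation onto $\A_n$, we see that $u$ is
completely integral. Note that $u(e_{i0}^k)=2^{-k-1}f_{k,i}$.

Let $\iota_k:C_{N_k}\to\A$ be the complete isometry $e_i\mapsto e_{i0}^k$. Let
$v_k:E\to C_{N_k}$ be $2^{-k}$ times the $k$-th coordinate map. The $v_k$ have
bounded cb-norms and tend to zero pointwise. So the functionals
$t\mapsto\tr(v_kt\iota_k)$ are uniformly bounded on $\A^*\widehat\otimes E$ and
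tend to zero on elementary tensors, hence on all tensors. But
$v_ku\iota_k=(2N_k)^{-1}\id$ has trace $1/2$ for every $k$. Therefore $u$ is not
completely nuclear.
\end{proof}

\begin{thm}\label{ultra}
There is an operator space $E$, isometric to $\ell_2$, such that every ultrapower
of $E$ has the ORNP while $S_2[E]$ is not superreflexive. In particular, $E$ is not
completely isomorphic to a uniformly OS-convex space.
\end{thm}

\begin{proof}
We start from Pisier's example \cite[Chapter 4]{P}. Choose anticommuting
self-adjoint unitaries $V_j\in\R_j$ with $\E_{j-1}V_j=0$. The martingale
$\sum_{j\le n}V_j\otimes e_j$ is bounded by $\sqrt2$ in
$\R\otimes_{\min}\min(\ell_2)$, and its differences have $L_1$-norm one. So
$\min(\ell_2)$ fails the ORNP.

Let $H_k$ be the operator Hilbert space $OH$ with the new matrix norms
\[
\|x\|=\sup\{\|(\id\otimes v)(x)\|:\ v:OH\to M_k,\ \|v\|_{cb}\le1\}.
\]
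They agree with those of $OH$ on matrices of size $n\le k$. By (P2), the norm of
$S_2^n[H_k]$ is then that of $S_2^n[OH]$, namely
\begin{equation}\label{hilb}
\|x\|_{S_2^n[H_k]}^2=\sum_{i,j}\|x_{ij}\|^2\qquad(n\le k).
\end{equation}
On the other hand, $H_k$ is completely isomorphic to $\min(\ell_2)$, with constant
at most $k^2$. By Corollary~\ref{reflexive}, $S_2[H_k]$ is not superreflexive.
By James's theorem \cite{J}, its unit ball contains dyadic trees of every height in
which siblings are at distance at least $1/2$. By approximation, there is a finite
dimensional $E_k\subset H_k$ such that the unit ball of $S_2[E_k]$ contains a tree
of height $k$ and separation $1/3$. Put $E=\ell_2\{E_k\}$. Then $S_2[E]$ contains
all these trees, so it is not superreflexive.

As a Hilbert space, an ultrapower $E_{\mathcal U}$ is $E\oplus K$, where $K$
consists of the classes of weakly null families. By (P2),
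$S_2^n[E_{\mathcal U}]=(S_2^n[E])_{\mathcal U}$. Elements of $K$ have
representatives which vanish on any prescribed finite set of summands. Hence
\eqref{hilb} gives
\[
\|x+y\|_2^2=\|x\|_2^2+\sum_{i,j}\|y_{ij}\|^2\qquad(x\in M_n(E),\ y\in M_n(K)).
\]
Thus $L_2(\R;E_{\mathcal U})$ is the $\ell_2$-sum of a Hilbert space and of the
reflexive spaces $L_2(\R;E_k)$. It is reflexive, and $E_{\mathcal U}$ has the ORNP
by Theorem~\ref{main}.
\end{proof}

\section{Uniformly convex renormings}

In this section all traces are unnormalized. Following \cite{Preg}, we call
$U:S_2^m\to S_2^n$ a \emph{regular contraction} if it is contractive from
$S_2^m[G]$ to $S_2^n[G]$ for every operator space $G$.

\begin{defn}
A \emph{matricial $\eps$-tree of length $N$} over $E$ consists of pairs $x_j^\pm$
in the unit ball of $S_2^{n_j}[E]$, $1\le j\le N$, and of regular contractions
$U_j$, $1\le j<N$, such that
\[
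\|x_j^+-x_j^-\|_2\ge\eps,\qquad
U_j\Bigl(\frac{x_j^++x_j^-}2\Bigr)=\frac{x_{j+1}^+\oplus x_{j+1}^-}{\sqrt2}.
\]
\end{defn}

A dyadic tree in the unit ball of $S_2[E]$ is a special case. One counts
generations from the leaves, and takes for $x_j^\pm$ the normalized direct sums of
the left and right children of generation $j$. The maps $U_j$ then just permute
blocks.

\begin{thm}\label{enflo}
An operator space $E$ is completely isomorphic to a uniformly OS-convex space if
and only if, for each $\eps>0$, the matricial $\eps$-trees over $E$ have bounded
length.
\end{thm}

Necessity is immediate. The condition is invariant under complete isomorphisms.
If $S_2[E]$ is uniformly convex, the numbers
$\frac12(\|x_j^+\|_2^2+\|x_j^-\|_2^2)$ decrease at each step by a positive amount
depending only on $\eps$.

For sufficiency, an equivalent uniformly convex norm on $S_2[E]$ is not enough,
since it need not come from an operator space structure. We renorm $S_1[E]$
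instead, where the essential requirement is additivity on direct sums. For the rest
of the proof we assume that the tree condition holds.

Let $\C$ be the set of triples $\omega=(h,k,z)$, of any matrix size, with
$z\prec(h,k)$. Put $|\omega|=\frac12\tr(h+k)$, so that $\|z\|_1\le|\omega|$. An
\emph{operation} is a map
\[
T(h,k,z)=\Bigl(\sum a_iha_i^*,\ \sum b_ikb_i^*,\ \sum a_izb_i^*\Bigr),
\]
where the $a_i,b_i$ are finitely many rectangular matrices of one size, with
$\sum a_i^*a_i\le1$ and $\sum b_i^*b_i\le1$. By \eqref{block} and \eqref{dom},
operations preserve $\C$ and contract $\|\cdot\|_1$ in each coordinate. We write
$\omega\to\omega'$ if $\omega'=T\omega$ for some operation $T$. This relation is
transitive and compatible with direct sums and positive multiples. Direct summands
may be permuted or discarded. We also have
$\omega\oplus\omega'\to\omega+\omega'$ when the sizes agree, and
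$(s+t)\omega\to s\omega\oplus t\omega$ for $s,t\ge0$.

Suppose that $T$ is as above and that $\sum a_iha_i^*\le H$ and
$\sum b_ikb_i^*\le K$. Then
\begin{equation}\label{reg}
x\mapsto\sum H^{-1/4}a_ih^{1/4}\,x\,k^{1/4}b_i^*K^{-1/4}
\end{equation}
is a regular contraction. To see this, replace $1/4$ by $\zeta/2$. The resulting
analytic family contracts $\|\cdot\|_1$ when $\operatorname{Re}\zeta=0$ and
$\|\cdot\|_\infty$ when $\operatorname{Re}\zeta=1$, so interpolation applies.

For $\omega_\pm=(h_\pm,k_\pm,z_\pm)\in\C$ of the same size and $\eps,C>0$, put
\[
r(\omega_+,\omega_-)=\|z_+-z_-\|_1-\eps|\omega_++\omega_-|
-C\bigl(\|h_+-h_-\|_1+\|k_+-k_-\|_1\bigr).
\]
This quantity is positively homogeneous and additive on direct sums.

\begin{lem}\label{recover}
For every $\eps>0$ there is $C>0$ such that, for $\omega_\pm,\alpha\in\C$,
\[
(\omega_++\omega_-)\oplus\alpha\to\omega_+\oplus\omega_-
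\quad\text{implies}\quad r(\omega_+,\omega_-)\le C|\alpha| .
\]
\end{lem}

\begin{proof}
Otherwise, choose a counterexample for each integer $C$, normalized so that
$\omega=\omega_++\omega_-$ has $|\omega|=1$. Below, $o(1)$ refers to $C\to\infty$
and, for matrices, to $\|\cdot\|_1$. Since $\|z_+-z_-\|_1\le1$, we have
\[
\|z_+-z_-\|_1>\eps,\qquad|\alpha|=o(1),\qquad h_+-h_-=o(1),\qquad k_+-k_-=o(1).
\]
Restrict the given operation to the first summand and compress its values to the
two diagonal blocks. We obtain an operation
$\gamma\mapsto T_+\gamma\oplus T_-\gamma$ with $T_\pm\omega=\omega_\pm+o(1)$.

Put $\omega^0=\omega$. Given $\omega^{j-1}$, write
$T_\pm\omega^{j-1}=(h_\pm^j,k_\pm^j,z_\pm^j)$ and define
$\omega^j=(h^j,k^j,z^j)\in\C$ by
\[
h^j=h_+^j+h_-^j+|h_+^j-h_-^j|,\qquad k^j=k_+^j+k_-^j+|k_+^j-k_-^j|,\qquad
z^j=z_+^j+z_-^j .
\]
Then $h_\pm^j\le h^j/2$ and $k_\pm^j\le k^j/2$. By induction, for each fixed $j$,
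we have $T_\pm\omega^{j-1}=\omega_\pm+o(1)$ and $\omega^j=\omega+o(1)$. Set
\[
x_j^\pm=(h^j)^{-1/4}z_\pm^j(k^j)^{-1/4}.
\]
As $z_\pm^j\prec(h^j/2,k^j/2)$, (P2) gives
\[
\|x_j^\pm\|_2\le\tfrac12|\omega^j|^{1/2},\qquad
\|z_+^j-z_-^j\|_1\le|\omega^j|^{1/2}\|x_j^+-x_j^-\|_2 .
\]
Apply \eqref{reg} to our operation, with $(h,k)=(h^j,k^j)$,
$H=\frac12(h^{j+1}\oplus h^{j+1})$ and $K=\frac12(k^{j+1}\oplus k^{j+1})$. The
resulting regular contraction sends $(x_j^++x_j^-)/2$ to
$(x_{j+1}^+\oplus x_{j+1}^-)/\sqrt2$. For any $N$, a large $C$ therefore yields a
matricial $(\eps/2)$-tree of length $N$. This is a contradiction.
\end{proof}

The next step produces a function which is additive and decreases under
operations. Functions of this kind occur in the axiomatic theory of entropy
\cite{LY}. The use of the Hahn--Banach theorem, after removing an auxiliary summand
by repetition, is known from the theory of resource convertibility \cite{F}.

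\begin{lem}\label{entropy}
Let $\eps$ and $C$ be as in Lemma~\ref{recover}. There is a positively homogeneous
function $\Psi$ on $\C$, additive on direct sums, such that
$0\le\Psi(\omega)\le C|\omega|$, $\Psi(\omega')\le\Psi(\omega)$ whenever
$\omega\to\omega'$, and
\begin{equation}\label{gain}
\Psi(\omega_+)+\Psi(\omega_-)-\Psi(\omega_++\omega_-)\ge r(\omega_+,\omega_-).
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be the real vector space with basis $\{[\omega]:\omega\in\C\}$. For
$g=\sum t_i[\omega_i]\ge0$ put $\langle g\rangle=\bigoplus t_i\omega_i$. Different
expressions for $g$ give triples which are related by $\to$ in both directions.
Let $v=v^+-v^-$ denote the decomposition into positive and negative parts. Then
$q(v)=C|\langle v^+\rangle|$ is sublinear on $V$.

Consider the convex cone $P\subset V\times\mathbb R$ of pairs $(v,s)$ of the form
\[
v=g-g'+\sum t_i\bigl([\omega_+^i]+[\omega_-^i]-[\omega_+^i+\omega_-^i]\bigr),
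\qquad s=\sum t_i\,r(\omega_+^i,\omega_-^i),
\]
where $t_i\ge0$, $g,g'\ge0$ and $\langle g\rangle\to\langle g'\rangle$. We claim
that $s\le q(v)$ on $P$. Put $\Omega_\pm=\bigoplus t_i\omega_\pm^i$,
$\alpha=\langle v^+\rangle$ and $\gamma=\langle g'\rangle$. From the identity
\[
\sum t_i[\omega_+^i+\omega_-^i]+v^++g'
=\sum t_i\bigl([\omega_+^i]+[\omega_-^i]\bigr)+v^-+g
\]
we get
\[
(\Omega_++\Omega_-)\oplus\alpha\oplus\gamma\to\Omega_+\oplus\Omega_-\oplus\gamma .
\]
The summand $\gamma$ is returned, so one copy of it serves to transform $m$ copies
of $(\Omega_++\Omega_-)\oplus\alpha$ in succession. Dividing by $m$, and splitting
and merging equal summands, we obtain
\[
(\Omega_++\Omega_-)\oplus\alpha\oplus(\gamma/m)\to\Omega_+\oplus\Omega_- .
\]
Lemma~\ref{recover} gives $s=r(\Omega_+,\Omega_-)\le C|\alpha|+C|\gamma|/m$.
Letting $m\to\infty$ proves the claim.

It follows that $\tilde q(w)=\inf\{q(w+v)-s:(v,s)\in P\}$ is sublinear, with
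$-q(-w)\le\tilde q(w)\le q(w)$. Choose a linear functional $L\le\tilde q$. Then
$L\le q$, and $L(v)\ge s$ for $(v,s)\in P$. Put $\Psi(\omega)=L([\omega])$. The
bounds on $\Psi$ follow from $L(\pm[\omega])\le q(\pm[\omega])$. Monotonicity and
\eqref{gain} follow from the definition of $P$. So do additivity and homogeneity,
because $P$ contains $\pm([\omega\oplus\omega']-[\omega]-[\omega'],0)$ and
$\pm([t\omega]-t[\omega],0)$ for $t\ge0$.
\end{proof}

We say that an operator space $F$ has property $(U_\eps)$ if there is $\delta>0$
such that, for all $n$, all $y_\pm$ in the unit ball of $M_n(F)$ and all $a,b$ in
the unit ball of $S_2^n$,
\[
\|a(y_++y_-)b\|_{S_1^n[F]}>2-\delta\quad\text{implies}\quad
\|a(y_+-y_-)b\|_{S_1^n[F]}\le\eps .
\]

\begin{prop}\label{step}
Let $\eps>0$. For all small $\eta>0$ there is an operator space structure $F$ on
$E$ with property $(U_{3\eps})$ such that
$\|\cdot\|_E\le\|\cdot\|_F\le(1+\eta)\|\cdot\|_E$ at every matrix level.
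\end{prop}

\begin{proof}
Take $C$ and $\Psi$ from Lemma~\ref{entropy}. They do not depend on $\eta$. Put
\[
\Phi(\omega)=|\omega|+\frac\eta C\Psi(\omega),\qquad
\nu(z)=\inf\{\Phi(h,k,z):z\prec(h,k)\}.
\]
By \eqref{dom}, $\|z\|_1\le\nu(z)\le(1+\eta)\|z\|_1$. The function $\Phi$ is
homogeneous, additive on direct sums and decreasing under operations. Hence $\nu$
is a norm on each $M_n(E)$, and
\[
\nu(azb)\le\|a\|\,\nu(z)\,\|b\|,\qquad\nu(z\oplus z')=\nu(z)+\nu(z').
\]
For the inequality $\ge$ in the last formula, apply the operation which deletes the
off-diagonal blocks.

The dual norms on $M_n(E^*)$ thus satisfy Ruan's axioms and have weak* closed unit
balls. An operator space structure on $E^*$ with this property is the dual of an
operator space structure $F$ on $E$ \cite{LM}. By the duality in (P2), $\nu$ is the
norm of $S_1^n[F]$. The second formula in (P2) gives the stated comparison of $E$
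and $F$.

We check $(U_{3\eps})$ with $\delta=\eta^2$. The symbols $\prec$ and $\|\cdot\|_1$
still refer to $E$. Let $z_\pm=ay_\pm b$ be as in the definition, with
$\nu(z_++z_-)>2-\eta^2$. Since $\nu(z_\pm)\le1$, we can choose
$\omega_\pm=(h_\pm,k_\pm,z_\pm)$ with $\Phi(\omega_\pm)\le1+\eta^2$. By
\eqref{gain},
\begin{equation}\label{small}
r(\omega_+,\omega_-)\le\frac C\eta
\bigl(\Phi(\omega_+)+\Phi(\omega_-)-\Phi(\omega_++\omega_-)\bigr)\le3C\eta .
\end{equation}
We also have $\nu(z_\pm)\ge1-\eta^2$, and so
\[
1-\eta\le\|z_\pm\|_1\le(\tr h_\pm\,\tr k_\pm)^{1/2}
\le\tfrac12(\tr h_\pm+\tr k_\pm)\le1+\eta^2 .
\]
All four traces therefore tend to $1$ as $\eta\to0$, uniformly in the data.
Moreover $z_\pm\prec(aa^*,b^*b)$, because $\|y_\pm\|_E\le1$. By
Lemma~\ref{unique}, both pairs $(h_\pm,k_\pm)$ are uniformly close to
$(aa^*,b^*b)$ in trace norm. Hence
$\|h_+-h_-\|_1+\|k_+-k_-\|_1\to0$ uniformly as $\eta\to0$. Since $C$ is fixed,
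\eqref{small} gives $\|z_+-z_-\|_1\le2\eps+o(1)$. Thus $\nu(z_+-z_-)\le3\eps$ for
small $\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{enflo}]
The tree condition passes to equivalent structures, so Proposition~\ref{step} can
be iterated. We obtain increasing structures $F_m$, where $F_m$ has $(U_{1/m})$
with a constant $\delta_m\le1$. Choose the successive distortions $\eta_l$ so small
that $\prod_{l>m}(1+\eta_l)\le1+\delta_m/4$ for every $m$. The matrix norms then
converge to an equivalent structure $F$ with
\[
\|\cdot\|_{F_m}\le\|\cdot\|_F\le(1+\delta_m/4)\|\cdot\|_{F_m}.
\]
As $(1+\delta_m/4)(2-\delta_m)<2$, the space $F$ has $(U_{2/m})$ for every $m$.

It remains to show that $S_2[F]$ is uniformly convex. All norms now refer to $F$.
Consider a sequence of pairs $x_\pm$ of finite matrices with $\|x_\pm\|_2<1$ and
$\|x_++x_-\|_2\to2$. We suppress the index. By (P2) and polar decomposition,
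$x_\pm=a_\pm y_\pm b_\pm$, where $\|y_\pm\|_\infty\le1$ and $a_\pm,b_\pm$ are
positive elements of the unit ball of $S_4$. Factoring a norming functional in the
same way, we find positive $c,d$ in that ball with $\|c(x_++x_-)d\|_1\to2$.

Since $\|cx_\pm d\|_1\le\|ca_\pm\|_2\|b_\pm d\|_2$ and each factor is at most one,
we get $\tr(c^2a_\pm^2)\to1$. By the inequality of Birman, Koplienko and Solomyak
for square roots (see \cite{An}),
\[
\|c-a_\pm\|_4^4\le\|c^2-a_\pm^2\|_2^2\le2-2\tr(c^2a_\pm^2)\to0 .
\]
Likewise $\|d-b_\pm\|_4\to0$. Hence $\|x_\pm-cy_\pm d\|_2\to0$ and
$\|c^2(y_++y_-)d^2\|_1\to2$. The properties $(U_{2/m})$ imply that
$\|c^2yd^2\|_1\to0$, where $y=y_+-y_-$. Interpolation, applied to
$\zeta\mapsto c^{2\zeta}yd^{2\zeta}$, gives
\[
\|cyd\|_2^2\le\|y\|_\infty\|c^2yd^2\|_1\to0 .
\]
Therefore $\|x_+-x_-\|_2\to0$, and the theorem is proved.
\end{proof}

In the spirit of \cite{Pcur}, call $E$ \emph{uniformly curved} if the norm of a
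regular contraction $U:S_2^m[E]\to S_2^n[E]$ tends to zero with
$\|U:S_2^m\to S_2^n\|$, uniformly in $U$, $m$ and $n$.

\begin{cor}\label{curved}
Every uniformly curved operator space is completely isomorphic to a uniformly
OS-convex space.
\end{cor}

\begin{proof}
Take a matricial $\eps$-tree of length $N+1$. On $2\times2$ block matrices, the
maps $B_\pm X=(X_{11}\pm X_{22})/\sqrt2$ are regular contractions. Hence so are
\[
D_j=B_-U_j(B_+U_{j-1})\cdots(B_+U_1)\qquad\text{and}\qquad
Wx=N^{-1/2}\bigoplus_{j\le N}D_jx .
\]
For scalar matrices $\|B_+X\|_2^2+\|B_-X\|_2^2\le\|X\|_2^2$, so
$\sum_j\|D_jx\|_2^2\le\|x\|_2^2$. The scalar norm of $W$ is thus at most
$N^{-1/2}$. But $W$ sends $(x_1^++x_1^-)/2$ to an element of norm at least
$\eps/2$. This bounds $N$ in terms of $\eps$.
\end{proof}

One point is not settled here.

\medskip
\noindent\textbf{Question.} If $S_2[E]$ is superreflexive, is $E$ completely
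isomorphic to a uniformly OS-convex space?

\medskip
By Theorem~\ref{enflo}, this asks whether long matricial trees over $E$ force long
dyadic trees in $S_2[E]$. By Corollary~\ref{curved}, a counterexample cannot be
uniformly curved.

\end{document}
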